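\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{On the threshold for uniqueness in forced equations of Benjamin--Ono and Korteweg--de Vries type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $s<0$, the periodic Benjamin--Ono equation with a suitable force in $C_tH^s$ has infinitely many solutions starting from zero, whereas uniqueness holds for $s=0$. Non-uniqueness also holds for KdV below $H^{-3/4}(\R)$ and $H^{-1/2}(\T)$, for modified KdV below $H^{1/4}(\R)$ and $H^{1/2}(\T)$, and for modified Benjamin--Ono below the energy space, with either sign of the nonlinearity. The solutions are smooth for $t>0$, and each is a limit of smooth solutions. Thus the well-posedness given by complete integrability below these exponents is destroyed by arbitrarily small source terms.
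\end{abstract}

\section{Introduction}
Consider, for real $u$ on $\M=\R$ or $\M=\T=\R/2\pi\mathbb Z$, the equation
\begin{equation}\label{eq}
\p_tu+\p_x|D|^\alpha u+\p_xf(u)=F,\qquad u(0)=u_0,\qquad 1\le\alpha\le2 .
\end{equation}
For $f(u)=u^2$ this is the Benjamin--Ono equation (BO) when $\alpha=1$ and the Korteweg--de Vries equation (KdV) when $\alpha=2$. For $f(u)=\pm u^3$ one gets the modified equations, mBO and mKdV.

The flow of BO on the line is not uniformly continuous on bounded sets of $H^s$, $s>0$ (Koch--Tzvetkov \cite{KT}). This does not prevent well-posedness. Using Tao's gauge transform \cite{Tao}, Burq and Planchon \cite{BP} constructed solutions below the energy space and proved their uniqueness in natural classes. Ionescu--Kenig \cite{IK} and Molinet \cite{Mo} reached $L^2$, on the line and on the circle respectively; see \cite{MP,MoP} for later uniqueness results. One is led to ask where well-posedness really ends for \eqref{eq}, once uniform continuity is given up.

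Methods from harmonic analysis give the following exponents $s_*$, with or without the endpoint.
\begin{center}
\begin{tabular}{c|cccc}
 & BO & KdV & mBO & mKdV\\ \hline
$\R$ & $0$ & $-3/4$ & $1/2$ & $1/4$\\
$\T$ & $0$ & $-1/2$ & $1/2$ & $1/2$
\end{tabular}
\end{center}
We refer to \cite{Bo,KPV93,KPV96} for KdV and mKdV, to \cite{KeTa,GLM} for mBO, and to \cite{He,Guo,AL} for $1<\alpha<2$. For KdV and mKdV, uniform continuity is lost below $s_*$ (\cite{KPV01,CCT}). Yet when $F=0$, complete integrability gives a continuous flow far below $s_*$. This holds in $H^{-1}$ for KdV (Kappeler--Topalov \cite{KaTo}, Killip--Vi\c san \cite{KV}), and for all $s>-1/2$ for mKdV on the line (Harrop-Griffiths--Killip--Vi\c san \cite{HKV}) and for BO (G\'erard--Kappeler--Topalov \cite{GKT}, Killip--Laurens--Vi\c san \cite{KLV}). These results suggest that $s_*$ only marks the limit of a method. We show that uniqueness itself fails below $s_*$, as soon as one allows a force with the same regularity as the solution.

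\begin{theorem}\label{t1}
Take any entry of the table other than BO on the line, and let $s<s_*$. There exist $T>0$ and $F\in C([0,T];H^s)$, with $F(0)=0$, such that \eqref{eq} with $u_0=0$ has infinitely many solutions in $C([0,T];H^s)\cap C^\infty((0,T];H^\infty)$. For BO on the circle, such solutions are unique when $s=0$.
\end{theorem}

Theorem \ref{t2} below covers all $1\le\alpha\le2$, and every smooth $f$ with $f'''(0)\ne0$. In particular, if any nonzero multiple of $u^3$ is added to the nonlinearity of BO on the line, the forced equation is ill-posed in every $H^s$ below the energy space.

Non-unique weak solutions of KdV type equations were constructed by Christ \cite{Ch} and by Gismondi--Ma--Pathak--Radu \cite{GMPR}. Such results concern the class in which the equation is interpreted, and are compatible with a continuous flow obtained from smooth solutions. Ours are classical solutions for $t>0$, and they rule out any such flow (Corollary \ref{cor}).

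\begin{remark}
The force is essential to the proof, and in the integrable cases just quoted it is essential to the conclusion. We make no claim about the unforced non-integrable equations. Nor do we treat BO on the line, where the coefficient \eqref{lambda} which drives our instability vanishes.
\end{remark}

The proof has four steps.
\begin{itemize}
\item Below $s_*$, a wave packet of frequency $N$ may be small in $H^s$ and still have a large nonlinear frequency shift $\lambda$. We use the force to impose the shift $2\lambda$ instead. The packet is then in parametric resonance with its own perturbations, whatever the sign of $\lambda$.
\item An approximate solution of high order shows that the linearized flow around this packet has norm larger than any power of $N$.
\item We let such packets act one after the other, on time intervals accumulating at $t=0$. A perturbation has to be passed from each packet to the next, and we do this without following its frequencies. A solution of the linearized equation which has grown is large at some point, and so is the derivative of a solution of the adjoint equation. We translate the next packet so that the two points coincide, and couple the two solutions there by a very small bump. This loses only a fixed power of $N$.
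\item The resulting linearized solution vanishes so fast at $t=0$ that the nonlinear terms are a perturbation.
\end{itemize}

Several ideas are borrowed. Sustaining an unstable state by a force, in order to prove non-uniqueness, is due to Vishik \cite{Vi}; see also Albritton--Bru\'e--Colombo \cite{ABC}. Their constructions are self-similar, while ours is subcritical for scaling. Wave packets governed by a cubic Schr\"odinger equation were used in \cite{CCT}, and high order approximate solutions were used to prove instability by Grenier \cite{Gr}. Successive amplifications on shrinking time intervals occur in linear counterexamples such as that of Colombini--Jannelli--Spagnolo \cite{CJS}. The resonance itself is the familiar one of a driven Duffing or Kerr oscillator.

\section{Statement of results}
We begin with notation and two linear lemmas. Let $f\in C^\infty(\R)$ with $f(0)=f'(0)=0$; a linear term can be removed by a translation. Set
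\[
\omega(\xi)=\xi|\xi|^\alpha,\qquad \Lambda=\p_x|D|^\alpha=i\omega(D),\qquad F[u]=\p_tu+\Lambda u+\p_xf(u).
\]
For a real potential $V\in C^\infty_tH^\infty$, the linearized equation and its adjoint are
\begin{align}
\p_tw+\Lambda w+\p_x(Vw)&=0,\label{lin}\\
\p_t\psi+\Lambda\psi+V\p_x\psi&=0.\label{adj}
\end{align}
Both are well-posed in every $H^m$, and $\int w\psi\,dx$ is constant. On the circle, $w$ and $\psi$ always have mean zero, and \eqref{adj} is understood modulo constants. We write $S(t,t')$ for the propagator of \eqref{lin} and $\|S(t,t')\|$ for its norm on $L^2$. This norm is continuous in $(t,t')$, because $\frac d{dt}\|w\|_2^2=-\int V_xw^2$. In the next statements $J$ is a compact interval of length at most $1$, and $\Theta\ge2$.

The first lemma says that very high frequencies are not amplified. What matters is that the dependence on $V$ is polynomial.

\begin{lemma}\label{tame}
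Let $m'\le m-1$ be real numbers. There is $C=C(m,m')$ with the following property. If $V$ and $V_t$ are bounded by $\Theta$ in $L^\infty(J;H^C)$, if $z$ solves \eqref{lin} or \eqref{adj}, and if $t_0\in J$, then
\begin{equation}\label{eq:tame}
\sup_J\|z\|_{H^m}\le C\|z(t_0)\|_{H^m}+\Theta^C\sup_J\|z\|_{H^{m'}} .
\end{equation}
\end{lemma}

\begin{proof}
We use a modified energy. Let $\kappa=1$ for \eqref{lin} and $\kappa=0$ for \eqref{adj}, and put $h=\jb D^mz$, $g=\jb D^{-\alpha/2}h$. Taylor's formula gives, up to errors $O(\jb{\xi-\xi'}^C\jb{\xi'}^{-1})$,
\[
\frac{\jb\xi^m}{\jb{\xi'}^m}\bigl(\xi'+\kappa(\xi-\xi')\bigr)\simeq\xi'+(m+\kappa)(\xi-\xi'),
\qquad
\frac{\omega(\xi)-\omega(\xi')}{\jb\xi^{\alpha/2}\jb{\xi'}^{\alpha/2}}\simeq(\alpha+1)(\xi-\xi').
\]
By the first relation, $h_t+\Lambda h+Vh_x+(m+\kappa)V_xh$ is $O(\Theta\|h\|_{H^{-1}})$ in $L^2$. The constant arising in \eqref{adj} on the circle obeys the same bound. The function $g$ satisfies a similar equation. Hence, up to errors $O(\Theta^2\|h\|_2\|h\|_{H^{-1/2}})$,
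\[
\frac d{dt}\int h^2\simeq(1-2m-2\kappa)\int V_xh^2,\qquad
\frac d{dt}\int Vg^2\simeq\int g\,[\Lambda,V]g\simeq(\alpha+1)\int V_xh^2 .
\]
The quantity $\mathcal E=\int h^2+\frac{2m+2\kappa-1}{\alpha+1}\int Vg^2$ therefore satisfies, by interpolation,
\[
|\mathcal E'|+\bigl|\mathcal E-\|h\|_2^2\bigr|\le C\Theta^2\|h\|_2\|h\|_{H^{-1/2}}\le\tfrac12\|z\|_{H^m}^2+\Theta^C\|z\|^2_{H^{m'}} .
\]
Gronwall's lemma gives \eqref{eq:tame}.
\end{proof}

\begin{remark}\label{nonlin}
Let $V=f'(u)$, where $\Theta$ also bounds $u$ in $L^\infty(J;H^C)$, and where either $|u|\le1$ or $f$ is quadratic. Suppose that $F[u+v]=F[u]$, that is,
\begin{equation}\label{diff}
\p_tv+\Lambda v+\p_x(Vv)=-\p_xQ,\qquad Q=f(u+v)-f(u)-f'(u)v .
\end{equation}
Then \eqref{eq:tame} holds for $v$ and integers $m\ge2$, provided that $\Theta^C\sup_J\|v\|_{H^2}\le1$. Indeed $\p_xQ=(f'(u+v)-f'(u))v_x+(\p_uQ)u_x$. The usual product and commutator estimates bound the new term in $\frac d{dt}\int h^2$ by $\Theta^C\|v\|_{H^2}\|v\|_{H^m}^2$. Since $\alpha\ge1$, the new term in $\frac d{dt}\int Vg^2$ is $O(\Theta\|Q\|_{H^m}\|v\|_{H^m})$, which has the same bound.
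\end{remark}

The second lemma says that a solution which has grown is large somewhere.

\begin{lemma}\label{conc}
Assume $\|V\|_{L^\infty(J;H^1)}\le\Theta$. Let $z$ solve \eqref{lin} or \eqref{adj}, and suppose that for some $t_0,t_1\in J$,
\[
\sup_J\|z\|_{H^2}\le\Theta\|z(t_0)\|_2,\qquad \|z(t_1)\|_2\le\tfrac12\|z(t_0)\|_2 .
\]
Then $\|z(t_0)\|_\infty$ and $\|\p_xz(t_0)\|_\infty$ are at least $\Theta^{-C}\|z(t_0)\|_2$.
\end{lemma}

\begin{proof}
Let $z_0=z(t_0)$ have $L^2$ norm $1$. The term containing $V$ is $O(\Theta^2)$ in $L^1_x$. Pair Duhamel's formula from $t_1$ to $t_0$ with $z_0$, and split $z_0$ smoothly at a frequency $K\ge1$. This gives
\[
\tfrac12\lesssim\Theta^2\sup_{|t|\le1}\|e^{t\Lambda}z_0\|_\infty\lesssim\Theta^2\bigl(K^C\|z_0\|_\infty+K^{-1}\Theta\bigr),
\]
since the kernel of the truncated group has $L^1$ norm $O(K^C)$. Taking for $K$ a large multiple of $\Theta^3$ proves the first bound. The second follows from $\|z_0\|_\infty^3\lesssim\|z_0\|_2^2\|\p_xz_0\|_\infty$.
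\end{proof}

We can now state the main result. Put $\beta=f''(0)/2$ and $\gamma=f'''(0)/6$. We consider two cases.
\begin{itemize}
\item \emph{Cubic case}: $\gamma\ne0$. Then $s_*=(3-\alpha)/4$ on $\R$ and $s_*=1/2$ on $\T$.
\item \emph{Quadratic case}: $f(u)=\beta u^2$ with $\beta\ne0$, and $\alpha>1$ if $\M=\R$. Then $s_*=3(1-\alpha)/4$ on $\R$ and $s_*=(1-\alpha)/2$ on $\T$.
\end{itemize}

\begin{theorem}\label{t2}
In either case there exist $T>0$ and real functions $F,u^{(0)},u^{(1)},\dots$ in $C^\infty((0,T];H^\infty)$ such that:
\begin{enumerate}
\item $F[u^{(i)}]=F$ on $(0,T]$ for every $i$;
\item $F(t)$ and $u^{(i)}(t)$ tend to $0$ in $H^s$ as $t\to0$, for every $s<s_*$;
\item $u^{(i)}(t)\ne u^{(i')}(t)$ whenever $i\ne i'$ and $t>0$;
\item $\|u^{(i)}(t)-u^{(0)}(t)\|_{H^m}\le C_me^{-1/t}$ for all $i$ and $m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $s<s_*$ and $0<T'<T$. The map which sends smooth data and forces to the smooth solution of \eqref{eq} on $[0,T']$ has no extension to $H^s\times C([0,T'];H^s)$ that is continuous at $(0,F)$, even with values in distributions. The norm of $F$ in $C([0,T'];H^s)$ tends to $0$ with $T'$.
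\end{corollary}

\begin{proof}
The translates $u^{(i)}(\cdot+h)$ are smooth on $[0,T']$. As $h\downarrow0$ their data tend to $0$, their forces tend to $F$, and they tend to $u^{(i)}$.
\end{proof}

For KdV and mKdV, the fixed point arguments of \cite{Bo,KPV93,KPV96} accept a source term in $C_tH^s$ when $s>s_*$, so the exponent in the corollary cannot be raised. For periodic BO we prove the matching statement, which is a forced version of Molinet's result \cite{Mo}.

\begin{theorem}\label{t3}
Let $\M=\T$, $\alpha=1$, $f(u)=u^2$, $u_0\in L^2$ and $F\in C([0,T];L^2)$. Then \eqref{eq} has at most one solution in $C([0,T];L^2)\cap C^\infty((0,T];H^\infty)$.
\end{theorem}

Theorems \ref{t2} and \ref{t3} contain Theorem \ref{t1}. The scaling exponent is $\frac12-\alpha$ for $u^2$ and $\frac{1-\alpha}2$ for $u^3$, so $s_*$ is always strictly subcritical.

In the proof of Theorem \ref{t2} we may assume $0\le s<s_*$ in the cubic case, and $-1\le s<s_*$ in the quadratic case.

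\section{Wave packets}\label{packets}
Let $j$ be a large integer and $0<\e\le\frac14$. The constants in this section do not depend on $j$ or $\e$. Set
\[
N=2^j,\qquad \ell=j^4,\qquad \mu=j^6,\qquad c=\omega'(N)=(\alpha+1)N^\alpha .
\]
On the line, let $\iota=1$, $k=N^{(1-\alpha)/2-\e}$ and $L=1/k$, and fix an even $A\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. On the circle, let $\iota=0$, $k=0$, $L=1$ and $A=1$.

For an amplitude $a>0$, define
\[
\rho=aN^{-\alpha},\qquad b_0=\frac{2\iota\beta a\rho}{\alpha+1},\qquad b_2=-\frac{\beta a\rho}{2^\alpha-1},
\]
\begin{equation}\label{lambda}
\lambda=N\bigl(3\gamma a^2+2\beta(b_0+b_2)\bigr)
=Na^2\Bigl(3\gamma+\frac{2\beta^2}{N^\alpha}\Bigl(\frac{2\iota}{\alpha+1}-\frac1{2^\alpha-1}\Bigr)\Bigr).
\end{equation}
Since $2^{\alpha+1}>\alpha+3$ for $\alpha>1$, the inner bracket vanishes only for $\alpha=1$ on the line. We may thus choose $a$ so that $|\lambda|=\ell$. Then $a^2\sim\ell/N$ in the cubic case and $a^2\sim\ell N^{\alpha-1}$ in the quadratic case. In both,
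\begin{equation}\label{sizes}
a\rho+|b_0|+|b_2|\lesssim\frac\ell N,\qquad \rho\lesssim\frac{j^2}N,\qquad ak\lesssim j^2,\qquad aL^{1/2}\lesssim j^2N^{-s_*+\e/2}.
\end{equation}

A \emph{profile} is a function of $(t,\theta,y)\in\R\times\T\times\R$, with the variable $y$ omitted on the circle. It defines a function of $(t,x)$ through
\[
\theta=Nx-(\omega(N)+2\lambda)t,\qquad y=k(x-ct).
\]
Its Fourier coefficients in $\theta$ are its \emph{harmonics}. On profiles, $\p_x$ acts as $N\p_\theta+k\p_y$, and $\p_t+\Lambda$ acts as $\p_t+i\Omega$. Here $\Omega$ has the symbol
\[
\Omega_n(\zeta)=\omega(nN+k\zeta)-n(\omega(N)+2\lambda)-ck\zeta ,
\]
with $n,\zeta$ dual to $\theta,y$. In particular
\begin{equation}\label{Omega1}
\Omega_{\pm1}(\zeta)=\mp2\lambda+O(N^{-2\e}\jb\zeta^3).
\end{equation}
We say that a profile is $O(b)$ if each of its Sobolev norms in $(\theta,y)$ is $O(b)$, uniformly in $t$. For $|s|\le1$, the nonzero harmonics of such a profile contribute $O(bN^sL^{1/2})$ to its $H^s_x$ norm, and the zero harmonic contributes $O(bL^{1/2})$.

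A \emph{switch} is a smooth function $\chi:\R\to[0,1]$ with $|\chi^{(i)}|\le C_i\mu^i$, for fixed constants $C_i$. The wave packet is
\begin{equation}\label{U}
U^\chi=2\chi aA\cos\theta+\chi^2A^2(b_0+2b_2\cos2\theta).
\end{equation}
The corresponding potential is
\begin{equation}\label{V}
f'(U^\chi)=\chi aW+\chi^2V_2+V_3,
\end{equation}
where
\[
W=4\beta A\cos\theta,\qquad V_2=A^2\bigl(2\beta b_0+6\gamma a^2+(4\beta b_2+6\gamma a^2)\cos2\theta\bigr)=O(\ell/N),
\]
and $V_3=O(j^CN^{-3/2})$. On the line all three terms are supported in $|y|\le2$. Every space-time derivative of $U^\chi$ and of $f'(U^\chi)$ is bounded in $L^\infty_tL^2_x$ by a power of $N$.

\begin{lemma}\label{force}
For every switch $\chi$,
\[
\sup_t\bigl(\|U^\chi\|_{H^s}+\|F[U^\chi]\|_{H^s}\bigr)\lesssim j^CN^{s-s_*+\e/2}.
\]
\end{lemma}

\begin{proof}
Write $U_1,U_2$ for the two terms of \eqref{U}, and split
\[
F[U^\chi]=(\p_t+\Lambda)U_1+\bigl((\p_t+\Lambda)U_2+\beta\p_xU_1^2\bigr)+\p_x\bigl(f(U^\chi)-\beta U_1^2\bigr).
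\]
The first term is $O(j^Ca)$ by \eqref{Omega1}. In the second, the leading parts cancel because
\[
cb_0=2\beta a^2\ \text{ on the line},\qquad (\omega(2N)-2\omega(N))b_2+2N\beta a^2=0 .
\]
What remains is $O(a^2k+j^C/N)$ in the harmonics $\pm2$, and $O(j^C/N)$ in the zero harmonic. The third term is $O(\ell a)$; in the quadratic case its zero harmonic comes only from $\beta\p_xU_2^2$ and is $O(j^C/N)$.

Thus $U^\chi$ and $F[U^\chi]$ are $O(j^Ca)$. In the quadratic case their zero harmonics are moreover $O(j^C/N)$, which is $O(j^CaN^s)$ since $s\ge-1$. In the cubic case $s\ge0$. In both cases the $H^s$ norms are therefore $O(j^CaN^sL^{1/2})$, and \eqref{sizes} concludes the proof.
\end{proof}

We shall switch packets on and off during a time $1/\mu$. The next bound shows that this costs only a power of $N$. It is immediate when $\beta=0$, since then $|\p_xf'(U^\chi)|\lesssim\ell$. The general case is proved in the Appendix.

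\begin{proposition}\label{short}
Let $V=f'(U^\chi)$ for a switch $\chi$. Then $\|S(t,t')\|\le N^C$ whenever $|t-t'|\le1/\mu$.
\end{proposition}

\section{Instability}
In this section $\chi=1$ and $V=f'(U^1)$.

\begin{proposition}\label{inst}
Fix $0<\e\le\frac14$ and $M\ge1$. For all large $j$,
\[
\Gamma:=\sup_{0\le t'\le t\le j^{-2}}\|S(t,t')\|\ge N^M .
\]
\end{proposition}

\begin{proof}
We construct an approximate solution of \eqref{lin} which grows like $e^{\ell t}$. Real profiles are measured in the norms
\[
|B|_m=\|e^{-(\ell+1)t}B\|_{H^m_{t,\theta,y}},\qquad m=0,1,2,\dots
\]
Call a linear operator $\mathcal K$ \emph{small} if for each $m$ there are $m'$ and $C$, independent of $j$, such that $|\mathcal KB|_m\le j^CN^{-3\e/2}|B|_{m'}$. Let $\Pi$ be the projection on the harmonics $\pm1$, and $\Pi'=1-\Pi$.

\medskip\noindent\emph{Step 1: the non-resonant harmonics.} On the range of $\Pi'$, consider
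\[
\mathcal R=N^\alpha\p_x(\p_t+i\Omega)^{-1},\quad\text{with symbol}\quad
\frac{iN^\alpha(nN+k\zeta)}{\ell+1+i\tau+i\Omega_n(\zeta)}
\]
after conjugation by the weight. Let $\mathcal D$ multiply the harmonic $n$ by $1/(|n|^\alpha-1)$ if $|n|\ge2$, and by $-\iota/(\alpha+1)$ if $n=0$. We claim that $\mathcal R-\mathcal D$ is small on profiles supported in $|y|\le2$.

Let $|n|\ge2$. If $|\tau|+|n|+|\zeta|\le N^{1/4}$, the denominator is $in(|n|^\alpha-1)N^{\alpha+1}(1+O(N^{-1/2}))$, and the two symbols differ by $O(N^{-1/2})$. Otherwise both are $O(N^{-1}\jb{\tau,n,\zeta}^C)$, since the denominator has modulus at least $1$.

Let $n=0$. On the circle both symbols vanish. On the line their difference is
\[
\frac1{\alpha+1}\,\frac{\ell+1+i\tau+i\omega(k\zeta)}{\ell+1+i\tau+i\omega(k\zeta)-ick\zeta}
=O\bigl(\ell\jb{\tau,\zeta}^6\jb{ck\zeta}^{-1}\bigr).
\]
For a function of $y$ supported in $[-2,2]$, the supremum of the Fourier transform is bounded by a constant times the $L^2$ norm. We therefore gain the factor $\|\jb{ck\zeta}^{-1}\|_{L^2_\zeta}\sim(ck)^{-1/2}\le N^{-3/8}$. This proves the claim.

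\medskip\noindent\emph{Step 2: reduction to a triangular system.} We seek
\[
w=p+\rho w',\qquad w'=q-\mathcal D(Wp),\qquad p=\Pi p,\quad q=\Pi'q,
\]
and write $z=(p,q)$. Note that $\Pi(Wp)=0$. Let $\mathcal Lw$ denote the left side of \eqref{lin}. By \eqref{V},
\begin{equation}\label{sharp}
\Pi'\mathcal Lw=\rho(\p_t+i\Omega)\bigl(w'+a^{-1}\mathcal R\Pi'(Vw)\bigr)=\rho(\p_t+i\Omega)(q-\mathcal K_2z),
\end{equation}
where
\[
\mathcal K_2z=-(\mathcal R-\mathcal D)(Wp)-\mathcal R\Pi'\bigl(\rho Ww'+a^{-1}(V_2+V_3)w\bigr).
\]
The operator $\mathcal K_2$ is small by Step 1, because $\rho$ and $a^{-1}(V_2+V_3)$ are $O(j^CN^{-1/2})$. Next,
\[
\Pi(Vw)=\Pi\bigl(V_2p-a\rho W\mathcal D(Wp)\bigr)+a\rho\,\Pi(Wq)+\Pi\bigl(V_3p+\rho(V_2+V_3)w'\bigr).
\]
Write $p=p_1e^{i\theta}+\bar p_1e^{-i\theta}$. The coefficient of $e^{i\theta}$ in the first term is $A^2$ times
\[
(2\beta b_0+6\gamma a^2)p_1+(2\beta b_2+3\gamma a^2)\bar p_1+2\beta b_0(p_1+\bar p_1)+4\beta b_2p_1
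=\frac\lambda N(2p_1+\bar p_1).
\]
Using \eqref{sizes} and \eqref{Omega1}, we find
\begin{equation}\label{flat}
\Pi\mathcal Lw=(\p_t-\mathcal M)p+Na\rho\,\p_\theta\Pi(Wq)-\mathcal K_1z,
\end{equation}
where $\mathcal K_1$ is small and $\mathcal M$ acts pointwise in $y$ by
\[
(\mathcal Mp)_1=2i\lambda(1-A^2)p_1-i\lambda A^2\bar p_1 .
\]
Since $\operatorname{Re}(\bar p_1(\mathcal Mp)_1)\le\ell|p_1|^2$, we have $\|e^{t\mathcal M}\|\le e^{\ell t}$ for $t\ge0$. Integration from $t=-\infty$ thus inverts $\p_t-\mathcal M$, with norm at most $1$ for $|\cdot|_0$. Differentiating the equation, we get a norm at most $j^{C_m}$ for $|\cdot|_m$. As $Na\rho\lesssim\ell$, the triangular operator
\[
\mathcal Tz=\bigl((\p_t-\mathcal M)p+Na\rho\,\p_\theta\Pi(Wq),\ q\bigr)
\]
has an inverse with bounds of the same form. With $\mathcal K=(\mathcal K_1,\mathcal K_2)$, the operator $\mathcal T^{-1}\mathcal K$ is small.

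\medskip\noindent\emph{Step 3: the growing solution.} Fix a real, nonzero $\varphi\in C_c^\infty(-1,1)$ on the line, and let $\varphi=1$ on the circle. Fix a smooth $\vartheta(t)$, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Let $z^0=(p^0,0)$ with
\[
p^0_1=\vartheta(t)e^{\ell t}\varphi(y)e^{-i\frac\pi4\operatorname{sgn}\lambda}.
\]
The norms $|z^0|_m$ do not depend on $j$. Since $A=1$ on the support of $\varphi$, we have $\mathcal Mp^0=\ell p^0$. Hence $\mathcal Tz^0=0$ for $t\ge0$. For a fixed integer $\nu$, set $z=\sum_{i<\nu}(\mathcal T^{-1}\mathcal K)^iz^0$. Then
\[
(\mathcal T-\mathcal K)z=\mathcal Tz^0-\mathcal K(\mathcal T^{-1}\mathcal K)^{\nu-1}z^0 .
\]
The operator $\rho(\p_t+i\Omega)$ costs at most a factor $CN^3$ and three derivatives. Return to the variables $(t,x)$. By \eqref{sharp}, \eqref{flat} and the Sobolev embedding in $t$, we obtain for $0\le t\le1$ and large $j$
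\[
\|\mathcal Lw(t)\|_2\le N^{3-\nu\e}L^{1/2}e^{\ell t},\qquad \|w(t)-p^0(t)\|_2\le N^{-\e}L^{1/2}e^{\ell t}.
\]
Moreover $\|p^0(t)\|_2\sim L^{1/2}e^{\ell t}$. On the circle the zero harmonic of $w$ vanishes, so $w$ has mean zero. Duhamel's formula on $[0,j^{-2}]$ now gives
\[
e^{j^2}\lesssim\Gamma\bigl(1+N^{3-\nu\e}e^{j^2}\bigr).
\]
It remains to choose $\nu\e\ge M+4$ and to recall that $N=2^j$.
\end{proof}

\section{Non-uniqueness}
We now prove Theorem \ref{t2}. Write $N_j=2^j$. Choose integers $M_j\to\infty$, with $M_j\le M_{j+1}\le M_j+1$, so slowly that the conclusion of Proposition \ref{inst} holds for all large $j$ with $M=M_j$ and $\e=\e_j:=1/(4M_j)$. Put
\[
G_j=N_j^{M_j},\qquad t_j=4\sum_{i>j}i^{-2},\qquad I_j=[t_j,t_{j-1}].
\]
Any fixed power of $N_j$ is eventually smaller than any fixed positive power of $G_j$. Note that $j$ decreases as time increases.

\subsection{One amplification}
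\begin{proposition}\label{step}
There is $B$ such that the following holds for all large $j$. Let $w_0\in H^\infty$ be nonzero, with $\|w_0\|_{H^2}\le N_j^B\|w_0\|_\infty$. Then there is $u\in C_c^\infty((t_j,t_{j-1})\times\M)$ with these properties.
\begin{enumerate}
\item[(a)] $\sup_t(\|u\|_{H^s}+\|F[u]\|_{H^s})\lesssim j^CN_j^{s-s_*+\e_j/2}+N_j^{-1}$. The derivatives of $u$ of order $m$ are bounded in $L^\infty_tL^2_x$ by $N_j^{C_m}$. In the cubic case, $|u|\le1$.
\item[(b)] For $V=f'(u)$ and $t'\le t$ in $I_j$, we have $\|S(t,t')\|\le G_j^{11/10}$.
\item[(c)] The solution $w(t)=S(t,t_j)w_0$ and its final value $w_1=w(t_{j-1})$ satisfy
\begin{gather*}
\|w_1\|_2\ge G_j^{4/5}\|w_0\|_{H^2},\qquad \sup_{I_j}\|w\|_{H^2}\le N_j^B\|w_1\|_2,\\
\|w_1\|_{H^2}\le N_{j-1}^B\|w_1\|_\infty .
\end{gather*}
\end{enumerate}
All constants are independent of $j$ and $w_0$.
\end{proposition}

\begin{proof}
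We write $N,G$ for $N_j,G_j$ and normalize $\|w_0\|_{H^2}=1$. Constants denoted by $C$ do not depend on $B$.

\medskip\noindent\emph{Step 1: the packet.} By Proposition \ref{inst} and continuity, there is a shortest subinterval of $[0,j^{-2}]$ across which the forward propagator for $f'(U^1)$ has norm $G$. Across its subintervals the norm is at most $G$. Translate the packet in time so that this interval becomes $[t_-,t_+]$, with $t_-=t_j+2j^{-2}$. Let $\chi$ be a switch which vanishes for $t\le t_--1/\mu$ and equals $1$ for $t\ge t_-$. Take $V=f'(U^\chi)$. Proposition \ref{short}, used in both time directions, gives
\begin{equation}\label{twosided}
\|S(t_+,t_j)\|\ge N^{-C}G,\qquad \|S(t,t')\|\le N^CG\quad(t_j\le t'\le t\le t_+).
\end{equation}

\medskip\noindent\emph{Step 2: an adjoint solution.} By Lemma \ref{tame}, the upper bound in \eqref{twosided} also holds on $H^2$. By duality it holds on $H^{-2}$ for the backward flow of \eqref{adj}. Lemma \ref{tame} with $(m,m')=(0,-2)$ then shows that every solution of \eqref{adj} satisfies
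\begin{equation}\label{high}
\|\psi(t_j)\|_2\lesssim\|\psi(t_+)\|_2+N^CG\|\psi(t_+)\|_{H^{-2}} .
\end{equation}
By \eqref{twosided} there is a solution with $\|\psi(t_+)\|_2\le1$ and $\|\psi(t_j)\|_2\ge N^{-C}G$. In view of \eqref{high}, we may remove from $\psi(t_+)$ all frequencies above a sufficiently large fixed power of $N$ and keep these two properties. Lemma \ref{tame} now gives $\sup_{[t_j,t_+]}\|\psi\|_{H^2}\le N^CG$, and Lemma \ref{conc} gives $\|\p_x\psi(t_j)\|_\infty\ge N^{-C}G$.

Choose $x_0$ with $|w_0(x_0)|\ge N^{-B}$. Translate the packet and $\psi$ in space so that
\[
|\p_x\psi(t_j,x_0)|\ge N^{-C}G .
\]

\medskip\noindent\emph{Step 3: coupling.} Let $\widetilde w=S(\cdot,t_j)w_0$. On $[t_j,t_j+j^{-2}]$ both $\widetilde w$ and $\psi$ are free waves. A free wave with data in $H^1$ is H\"older continuous of order $1/8$ in $(t,x)$, with a constant controlled by the $H^1$ norm. Hence there is $r=N^{-C(B+1)}$ such that, on the box
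\[
\mathcal B=(t_j,t_j+r)\times(x_0-r,x_0+r),
\]
the functions $\widetilde w$ and $\p_x\psi$ keep their signs and at least half of their sizes at $(t_j,x_0)$. Fix a nonzero $b_*\in C_c^\infty((0,1)\times(-1,1))$ with $b_*\ge0$, and set
\[
b(t,x)=r^{10}\,b_*\Bigl(\frac{t-t_j}r,\frac{x-x_0}r\Bigr).
\]
Then $b$ and $F[b]$ are $O(r^6)$ in $H^1$, and $f'(b)$ is $O(r^7)$ in $H^3$. The time supports of $b$ and $U^\chi$ are disjoint.

Let $\widetilde w^b$ be the solution with data $w_0$ at $t_j$ for the potential $f'(U^\chi+b)$. On $[t_j,t_j+j^{-2}]$ the standard energy estimate gives $\|\widetilde w^b\|_{H^2}\lesssim1$, and Duhamel's formula gives $\|\widetilde w^b-\widetilde w\|_{H^1}\lesssim r^7$. So $\widetilde w^b$ also has constant sign on $\mathcal B$, and modulus at least $N^{-B}/4$ there. Finally $f'(b)$ has constant sign and $|f'(b)|\gtrsim b^2$, because $(\beta,\gamma)\ne(0,0)$. It follows that
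\[
\Bigl|\int(\widetilde w^b-\widetilde w)(t_+)\,\psi(t_+)\,dx\Bigr|
=\Bigl|\iint_{\mathcal B}f'(b)\,\widetilde w^b\,\p_x\psi\,dx\,dt\Bigr|
\gtrsim r^{22}N^{-B-C}G .
\]
For large $j$, one of $\widetilde w(t_+)$ and $\widetilde w^b(t_+)$ therefore has $L^2$ norm at least $G^{9/10}$. If it is the first, we replace $b$ by $0$.

\medskip\noindent\emph{Step 4: switching off.} Let $t^*\le t_+$ be the first time at which the chosen solution has $L^2$ norm $G^{9/10}$. Its norm is at most $N^C$ up to time $t_-$, so $t^*>t_-$. Modify $\chi$ so that it decreases to $0$ during $[t^*,t^*+1/\mu]$, and define $u=U^\chi+b$.

Property (a) follows from Lemma \ref{force}. Property (b) follows from the choice of $[t_-,t_+]$ and Proposition \ref{short}. That proposition also gives
\[
N^{-C}G^{9/10}\le\|w_1\|_2\le\sup_{I_j}\|w\|_2\le N^CG^{9/10},
\]
which proves the first inequality in (c). Now apply Lemmas \ref{tame} and \ref{conc} on $[t_j+j^{-2},t_{j-1}]$. There $b$ vanishes, and $w$ starts with $H^2$ norm $O(1)$. We obtain
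\[
\sup_{I_j}\|w\|_{H^2}\le N^C\|w_1\|_2,\qquad \|w_1\|_\infty\ge N^{-C}\|w_1\|_2 .
\]
Since $C$ does not depend on $B$, we may take $B=4C$. This proves (c).
\end{proof}

\subsection{The linearized solution}
Fix $j_0$ so large that Proposition \ref{step} applies for $j>j_0$. Put
\[
T=t_{j_0},\qquad P_j=\prod_{j_0<i\le j}G_i .
\]
The conditions on $M_j$ imply $\log G_j=o(\log P_{j-1})$. Consequently
\begin{equation}\label{sum}
\sum_{j>j_0}N_j^CG_j^2P_{j-1}^{-1/2}<\infty\qquad\text{for every }C .
\end{equation}

Let $n$ be large. Start at time $t_n$ from a fixed nonzero $w_0\in H^\infty$, of mean zero on the circle. By the last inequality in (c), we can apply Proposition \ref{step} successively for $j=n,n-1,\dots,j_0+1$. We get a smooth function $u_n$ on $[t_n,T]$ and a solution $w_n$ of \eqref{lin} with $V=f'(u_n)$. Multiply $w_n$ by a constant so that $\|w_n(T)\|_2=1$, and translate $u_n$ and $w_n$ in space so that $|w_n(T,\cdot)|$ is largest at $0$. By (b) and (c),
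\begin{gather}
\sup_{I_j}\|w_n\|_{H^2}\le N_j^BP_{j-1}^{-4/5},\qquad \|w_n(t_n)\|_{H^m}\le C_mP_n^{-4/5},\label{wn}\\
\|S(t,t')\|\le(P_i/P_{j-1})^{11/10}\qquad(t'\in I_i,\ t\in I_j,\ t'\le t),\label{Sn}\\
N_{j_0}^{-B}\le|w_n(T,0)|\le C.\label{nonzero}
\end{gather}
From here on, constants may depend on $B$ and $j_0$, but not on $n$ or $j$.

\subsection{The nonlinear solutions}
For small $\delta>0$, let $v=v_{n,\delta}$ solve \eqref{diff} with $u=u_n$ and $v(t_n)=\delta w_n(t_n)$. By the classical energy method, $v$ exists and remains in $H^\infty$ as long as its $H^2$ norm is bounded. On the circle it has mean zero.

Consider an interval starting at $t_n$ on which
\begin{equation}\label{boot}
\|v(t)\|_2\le2\delta N_j^BP_{j-1}^{-4/5},\qquad N_j^{C_0}\|v(t)\|_{H^2}\le1\qquad(t\in I_j).
\end{equation}
Here $C_0$ is chosen so that Remark \ref{nonlin} applies with $(m,m')=(2,0)$. That remark gives, on the part of $I_j$ under consideration,
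\[
\|v(t)\|_{H^2}\le C\|v(t_j)\|_{H^2}+\delta N_j^CP_{j-1}^{-4/5}.
\]
Iterating from $j=n$, and using \eqref{wn} and $G_i\ge2^i$, we find
\begin{equation}\label{vH2}
\|v(t)\|_{H^2}\lesssim\delta\sum_{i\ge j}C^{i-j}N_i^CP_{i-1}^{-4/5}\lesssim\delta N_j^CP_{j-1}^{-4/5}\qquad(t\in I_j).
\end{equation}
On $I_i$ we have $\|\p_xQ\|_2\le N_i^C\|v\|_{H^2}^2$. Duhamel's formula, \eqref{Sn} and \eqref{sum} then yield
\begin{equation}\label{close}
\|v(t)-\delta w_n(t)\|_2\lesssim\delta^2\sum_{i\ge j}\Bigl(\frac{P_i}{P_{j-1}}\Bigr)^{11/10}N_i^CP_{i-1}^{-8/5}
\lesssim\delta^2P_{j-1}^{-11/10}\qquad(t\in I_j).
\end{equation}
For $\delta\le\delta_0$, with $\delta_0$ independent of $n$, the estimates \eqref{wn}, \eqref{vH2} and \eqref{close} strictly improve \eqref{boot}. Hence $v$ exists on $[t_n,T]$ and satisfies them there.

For a fixed integer $m>2$, \eqref{vH2} shows that the smallness condition of Remark \ref{nonlin} holds on $I_j$ for $j\ge j(m)$. The same iteration, followed by persistence of regularity on the finitely many remaining intervals, gives
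\begin{equation}\label{vHm}
\|v(t)\|_{H^m}\le C_mN_j^{C_m}P_{j-1}^{-4/5}\le C_m'e^{-1/t}\qquad(t\in I_j).
\end{equation}
The last step uses $t\sim1/j$ and $\log P_{j-1}\gtrsim j^2$ for large $j$. Finally, interpolating \eqref{close} with the $H^2$ bounds, we get
\begin{equation}\label{value}
v_{n,\delta}(T,0)=\delta w_n(T,0)+O(\delta^{3/2}).
\end{equation}

We now let $n\to\infty$. On each $I_j$, all derivatives of $u_n$ and $v_{n,\delta}$ are bounded in $L^\infty_tL^2_x$, uniformly in $n$. Along a diagonal subsequence, $u_n\to u$ and $v_{n,\delta}\to v_\delta$ in $C^\infty_{\rm loc}((0,T]\times\M)$, for every dyadic $\delta\le\delta_0$. The limits belong to $C^\infty((0,T];H^\infty)$ and satisfy
\[
F[u+v_\delta]=F[u]=:F .
\]
The bounds (a) and \eqref{vHm} pass to the limit by weak lower semicontinuity. Since $\e_j\to0$, they show that $u$, $u+v_\delta$ and $F$ tend to $0$ in $H^s$ as $t\to0$, for every $s<s_*$.

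By \eqref{nonzero} and \eqref{value}, $v_\delta(T,0)=c_*\delta+O(\delta^{3/2})$ with $c_*\ne0$. So $u$ and the functions $u+v_\delta$, for small dyadic $\delta$, are pairwise distinct at time $T$. By uniqueness of smooth solutions, they are pairwise distinct at every positive time. This proves Theorem \ref{t2}. \qed

\section{Uniqueness for the periodic Benjamin--Ono equation}
We prove Theorem \ref{t3} with a variant of the gauge transforms of \cite{Tao,BP}. It leads to a cubic Schr\"odinger equation, as does the normal form of Ifrim--Tataru \cite{IT}.

Let $u,\tilde u$ be two solutions. They have the same mean $\bar u(t)$. Replacing $u$ by $u(t,x+2\int_0^t\bar u)-\bar u$, and likewise $\tilde u$, we may assume that both solutions and the force have mean zero. Constants may depend on their norms in $C_tL^2$. Let $P_\pm$ be the projections on strictly positive and strictly negative frequencies, and write $h_\pm=P_\pm h$. Set
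\[
E=e^{i\p_x^{-1}u},\qquad z=Eu_+,\qquad g=|u_+|^2,\qquad r=\p_x^{-1}F+\frac1{2\pi}\int u^2 .
\]
We have $\p_t\p_x^{-1}u=-|D|u-u^2+r$, and therefore
\[
(\p_t-i\p_x^2)E=(2\p_xu_-+ir)E,\qquad (\p_t-i\p_x^2)u_+=F_+-\p_x(u_+^2+2g_+).
\]
Adding the cross term $-2iE_x\p_xu_+=2Eu\,\p_xu_+$, we obtain for $t>0$
\begin{equation}\label{gauge}
(\p_t-i\p_x^2)z=2E\p_xg_-+E(F_++iru_+).
\end{equation}

Let $J$ be a short interval, and $X=L^\infty(J;L^2)\cap L^4(J\times\T)$. We use two classical estimates. The first is Calder\'on's commutator estimate \cite{Ca}, in the form
\[
\|P_+(h\,\p_xg_-)\|_{4/3}\lesssim\|\p_xh\|_4\|g\|_2 .
\]
The second follows from Bourgain's embedding $X^{0,3/8}\subset L^4$ \cite{Bo}. For some $\kappa>0$, a solution of $(\p_t-i\p_x^2)h=h_1+h_2$ satisfies, for $t_0\in J$,
\[
\|h\|_X\lesssim\|h(t_0)\|_2+|J|^\kappa\|h_1\|_{L^{4/3}_{t,x}}+\|h_2\|_{L^1_tL^2_x}.
\]
In addition, Hardy's inequality gives
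\[
\|(1-P_+)z\|_\infty\lesssim\sum_{n\ge1}|\hat u(n)|\sum_{n'\ge n}|\hat E(-n')|\lesssim\|u\|_2\|E_x\|_2\lesssim1 .
\]
Since $|z|=|u_+|$, applying $P_+$ to \eqref{gauge} yields $\|u\|_{L^4(J\times\T)}\lesssim1+|J|^\kappa\|u\|^3_{L^4(J\times\T)}$ for compact $J\subset(0,T]$. A continuity argument shows that $u\in L^4((0,T)\times\T)$, and the same holds for $\tilde u$.

Suppose now that $v=u-\tilde u$ vanishes at the left endpoint of $J\subset[0,T]$, and let $d=\|v\|_X$. For $K\ge1$, the equation bounds the frequencies of $v$ below $2K$ by $C|J|K^2d$ in $L^\infty_tL^2_x$. With $\epsilon=K^{-1/2}+|J|K^3\le1$, we deduce
\[
\|E-\tilde E\|_{L^\infty_{t,x}}\lesssim\epsilon d,\qquad \|(1-P_+)(Ev_+)\|_X\lesssim\epsilon d .
\]
For the second bound, note that the frequencies of $v_+$ above $K$ contribute only through the frequencies of $E$ above $K$ in modulus, and these are $O(K^{-1/2})$ in $L^\infty$. Subtracting the two equations \eqref{gauge}, we also get $\|P_+(z-\tilde z)\|_X\lesssim|J|^\kappa d$. Since $Ev_+=z-\tilde z-(E-\tilde E)\tilde u_+$, it follows that
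\[
d\lesssim\|Ev_+\|_X\lesssim(|J|^\kappa+\epsilon)\,d .
\]
Choosing first $K$ large and then $|J|$ small gives $d=0$. Finitely many steps cover $[0,T]$. \qed

\appendix
\section{A bilinear estimate}
We prove Proposition \ref{short}. By the symmetry $(t,x)\mapsto(-t,-x)$ and a translation, it suffices to bound the forward propagator within $J=[0,1/\mu]$. Multiply $V$ by a smooth time cutoff at scale $1/\mu$, equal to $1$ on $J$.

Hats denote space-time Fourier transforms, and $\sigma(\tau,\xi)=\tau+\omega(\xi)$. Integrals in $\xi$ are sums on the circle. Write $V=V^\flat+V^\sharp$, where $V^\flat$ is the part of the first term of \eqref{V} with frequencies in $N/2\le|\xi|\le2N$. By \eqref{Omega1} and \eqref{V},
\begin{equation}\label{Vhat}
\int|\widehat{V^\flat}|\,\jb{\sigma/\mu}\lesssim a,\qquad \int|\widehat{V^\sharp}|\,(N+|\xi|)\lesssim\ell .
\end{equation}

Let $w$ vanish for $t\le0$ and solve $\p_tw+\Lambda w+\p_x(Vw)=\p_xg$, where $g\in L^2_tH^\infty$ is supported in $J$. Let $z$ and $h$ be the Fourier transforms of $e^{-\mu t}|D|^{-1/2}w$ and $e^{-\mu t}|D|^{1/2}g$. They lie in $L^2$ with any polynomial weight in $\xi$, because $w$ is the derivative of an $H^\infty$ function and $V$ has compact support in time. The equation becomes
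\begin{equation}\label{fourier}
(\mu+i\sigma)z=-i\operatorname{sgn}(\xi)\,(\mathcal Vz-h).
\end{equation}
Here $\mathcal V$ is the symmetric operator whose kernel is a constant times $|\xi\xi'|^{1/2}\widehat V(\tau-\tau',\xi-\xi')$. Define
\[
\varpi=\mu+\min(|\sigma|,N^4),\qquad Z_R^2=\int_{|\xi|\le RN}\varpi|z|^2 .
\]

Let $2\le R\le2j$, $|\xi|\le RN$ and $N/2\le|\xi-\xi'|\le2N$. If $\xi_{\min}$ and $\xi_{\max}$ are the smallest and largest of $|\xi|,|\xi'|,|\xi-\xi'|$, then
\[
|\omega(\xi)-\omega(\xi')-\omega(\xi-\xi')|\gtrsim\xi_{\min}\xi_{\max}^\alpha\gtrsim j^{-1}N^{\alpha-1}|\xi\xi'| .
\]
The left side equals $|\sigma-\sigma'-\sigma''|$, where $\sigma'=\sigma(\tau',\xi')$ and $\sigma''=\sigma(\tau-\tau',\xi-\xi')$. The right side is at most $N^4$. Since $a^2\lesssim\ell N^{\alpha-1}$, we deduce
\[
a^2|\xi\xi'|\lesssim j\ell(\varpi+\varpi'+|\sigma''|)\lesssim\frac{j\ell}\mu\,\varpi\varpi'\jb{\sigma''/\mu}.
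\]
As $j\ell/\mu=1/j$, Young's inequality and \eqref{Vhat} give the bilinear estimate
\begin{equation}\label{bilinear}
\iint_{|\xi|\le RN}|\xi\xi'|^{1/2}\,|\widehat{V^\flat}(\tau-\tau',\xi-\xi')|\,|z(\tau,\xi)|\,|z(\tau',\xi')|\lesssim j^{-1/2}Z_{R+2}^2 .
\end{equation}
The same integral with $V^\sharp$ is $O(j\ell\|z\|_2^2)$.

Take absolute values in \eqref{fourier}, multiply by $|z|$ and integrate over $|\xi|\le RN$. For large $j$ this yields
\[
Z_R^2\le\tfrac1{32}Z_{R+2}^2+CY,\qquad Y=j\ell\|z\|_2^2+\|h\|_2\|z\|_2 .
\]
We iterate from $R=4$ to $R=2j$ and use $Z_{2j+2}^2\lesssim16^j\|z\|_2^2$. The result is $Z_4^2\lesssim Y$.

Next multiply \eqref{fourier} by $\bar z$, integrate and take real parts. By the symmetry of $\mathcal V$, the region $\xi\xi'>0$ does not contribute. In the remaining region $|\xi|+|\xi'|=|\xi-\xi'|$. There $V^\sharp$ contributes $O(\ell\|z\|_2^2)$, and $V^\flat$ is controlled by \eqref{bilinear} with $R=2$. Hence $\mu\|z\|_2^2\lesssim Y$. Since $\mu=j^2\ell$, we conclude that $\|z\|_2\lesssim\|h\|_2$, and so
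\[
\|w\|_{L^2(J;H^{-1/2})}\lesssim\|g\|_{L^2(J;H^{1/2})}.
\]

Apply this to $S(t,t')w_0-e^{-(t-t')\Lambda}w_0$ for $t\ge t'$ in $J$, and use the equation to bound the time derivative in $L^2_tH^{-4}$. We find that $S(t,t')$ maps $H^4$ to $H^{-4}$ with norm at most $N^C$. By duality, so does its adjoint. Lemma \ref{tame} with $(m,m')=(4,-4)$ shows that both operators are bounded on $H^4$ by $N^C$. Thus $S(t,t')$ has such a bound on $H^4$ and on $H^{-4}$, and by interpolation on $L^2$. \qed

\end{document}
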